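\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\MET}{\mathrm{MET}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{rmk}{Remark}
\title{\Large\bf Moduli spaces of negatively curved metrics\\ with infinitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every closed real hyperbolic manifold of dimension at least $10$ has a finite cover whose moduli space of negatively curved Riemannian metrics has infinitely many path components. Infinitely many of them remain distinct among nonpositively curved metrics. It follows that, on this one manifold, no fixed pinching can be reached from every negatively curved metric by a deformation. The metrics are obtained by inserting pseudoisotopies along long one-sided closed geodesics of a totally geodesic surface.
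\end{abstract}

\section{Introduction}

Write $\MET^{<0}(M)$ for the space of Riemannian metrics of negative sectional curvature on a closed manifold $M$, with the smooth topology. The group $\Diff(M)$ acts on it, and so does the subgroup $\Diff_0(M)$ of diffeomorphisms homotopic to the identity. The quotients are the \emph{moduli space} $\calM^{<0}(M)$ and the \emph{Teichm\"uller space} $\calT^{<0}(M)$. The latter classifies fiber homotopically trivial negatively curved bundles, and it sits in a homotopy fibration \cite{FOGAFA}
\[
\MET^{<0}(M)\to\calT^{<0}(M)\to B\Diff_0(M).
\]
Much of the known topology of the fiber comes from the base. Farrell and Ontaneda \cite{FO10} showed that a nonempty $\MET^{<0}(M)$ has infinitely many components when $\dim M\geq10$. Bustamante, Farrell and Jiang \cite{BFJ} found elements of infinite order in its homotopy groups. Both results use families of mutually isometric metrics, which collapse to a point in the two quotients.

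They leave open a basic question: how many negatively curved geometries can $M$ carry, up to isometry and deformation? Farrell and Ontaneda \cite{FOGAFA,FOmod} proved that there can be more than one. On the other hand, in dimensions at least $3$ the metrics on $M$ with a fixed pinching form a Lipschitz precompact family up to isometry, by a theorem of Belegradek \cite{Bel}. This might suggest that the number is always finite. We show that it is not. Let $\calM^{\leq0}(M)$ be the moduli space of nonpositively curved metrics.

\begin{theorem}\label{main}
Every closed real hyperbolic manifold of dimension $n\geq10$ has a finite cover $M$ for which the map
\[
\pi_0\calM^{<0}(M)\to\pi_0\calM^{\leq0}(M)
\]
has infinite image. In particular $\calM^{<0}(M)$ and $\calT^{<0}(M)$ have infinitely many path components.
\end{theorem}

The new components lie arbitrarily far from constant curvature, in the following sense.

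\begin{coro}\label{pinch}
Let $M$ be the cover constructed in Theorem \ref{main}. For every $a\geq1$ there is a negatively curved metric on $M$ that cannot be joined, through nonpositively curved metrics, to any metric with $-a\leq K\leq-1$.
\end{coro}

\begin{rmk}\label{explicit}
There is a constant $\Delta$, depending only on $n$, such that both conclusions hold whenever the closed hyperbolic manifold $M$ is oriented, has systole at least $2\Delta$, and contains two closed geodesics with disjoint embedded tubular neighborhoods of radius $\Delta$. These conditions pass to further finite covers. We do not know whether the conclusions hold without taking a cover, or for $4\leq n\leq9$.
\end{rmk}

\subsection*{Comments on other related work}
\begin{enumerate}
\item The closest earlier result is \cite{FOmod}: a non-arithmetic closed hyperbolic manifold of dimension at least $10$ has a finite cover with disconnected $\calM^{<0}$. The construction there and in \cite{FOGAFA} inserts a pseudoisotopy into a very wide tube around a closed geodesic. The metrics are almost hyperbolic, and a given $M$ has only finitely many such tubes. Our construction works along infinitely many geodesics of the same manifold, and does not need wide tubes around them.
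\item Several tools are borrowed. Our invariant is a variant of the one in \cite{FOGAFA}. The use of the cover belonging to one closed geodesic comes from \cite{FO10,FOGAFA}. Lemma \ref{warp} is the warping estimate of Farrell and Jones \cite{FJ}. Shrinking a submanifold by convex warping functions is in the spirit of \cite{GT,FM}. The new ingredients are the layered pseudoisotopies of Lemma \ref{top} and the metrics of Lemma \ref{knot}, which accommodate them.
\item Under lower curvature bounds, moduli spaces with infinitely many components go back to Kreck and Stolz \cite{KrS}. Farrell and Jiang \cite{FJi} recently found higher rational homotopy in $\calM^{\leq0}(T^k\times N)$, coming from the flat factor.
\end{enumerate}

Section \ref{back} collects the pseudoisotopy theory we need and defines the invariant. Section \ref{outline} deduces Theorem \ref{main} from three lemmas, one topological and two geometric, which are proved in Sections \ref{sectop}--\ref{secknot}. The general properties of the invariant are verified in the Appendix.

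\section{Background and notation}\label{back}
Throughout, $n\geq10$, $q=n-2$, $I=[0,1]$, and $J\in\mathrm{O}(q)$ is a fixed reflection.

\subsection{Pseudoisotopies}\label{pseudo}
For a compact smooth manifold $X$, let $P(X)$ be the group of diffeomorphisms of $X\times I$ that are the identity near $X\times0\cup\partial X\times I$ and have the form $f\times\mathrm{id}$ near $X\times1$. We call $f$ the \emph{top}. The topological version is $P^{\Top}(X)$. Pseudoisotopies lift canonically to covers, and extend by the identity along codimension zero embeddings.

Let $\sigma:P(X)\to P(X\times[-1,1])$ be the suspension map. If $F$ has top $f$, then the top of $\sigma F$ is $f\times\mathrm{id}$ on $X\times[-\frac12,\frac12]$. On each of the two remaining collars it is a copy of $F$, with its bottom facing outward.

We use the following results, in which $\dim X\geq7$. The survey \cite{Hat} covers the first three.
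\begin{enumerate}
\item[(P1)] The map $\pi_0P(X)\to\pi_0P^{\Top}(X)$ is an isomorphism \cite{BL,Ped}. Both groups vanish if $X$ is simply connected \cite{Cerf}.
\item[(P2)] If $\pi_1X=\langle z\rangle$ is infinite cyclic and $\pi_2X=0$, then
\[
\pi_0P(X)\cong W:=\mathbb{F}_2[z,z^{-1}]/\mathbb{F}_2 .
\]
This isomorphism commutes with $\sigma$. A codimension zero embedding of degree $d$ on $\pi_1$ acts by $z^m\mapsto z^{dm}$ \cite{HW,Igusa}.
\item[(P3)] In the situation of (P2), let $x\mapsto\bar x$ be the involution $z^m\mapsto z^{-m}$ of $W$. Suppose that a homeomorphism of $X\times I$ fixes the boundary and is pseudoisotopic to the identity relative to it. Then its class in $\pi_0P^{\Top}(X)=W$ has the form $x+\bar x$ \cite{HW,Hat}.
\item[(P4)] The group $\pi_1P(D^q)$ is torsion. Indeed, there is a fibration $\Diff_\partial(D^{q+1})\to P(D^q)\to\Diff_\partial(D^q)$, and $\pi_1\Diff_\partial(D^d)\otimes\mathbb{Q}=0$ for $d\geq8$, by \cite[Theorem 4.1]{RW} for even $d$ and \cite[Corollary B]{Kr} for odd $d$.
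\end{enumerate}

Let $T(t,v,y)=(t+1,Jv,-y)$ on $\R\times\R^q\times\R$, and put
\[
\Sigma=\big(\R\times\partial(D^q\times[-2,2])\big)/\langle T\rangle\;\cong\; S^1\times S^q,
\]
with corners rounded. Inside $\Sigma$ we single out
\[
S=\{t=0\},\qquad V=\{|v|=1,\ |y|\leq1\},\qquad E=\{|v|=1,\ y=0\}.
\]
Thus $S$ is a fiber sphere, and $V$ is a twisted interval bundle over the one-sided hypersurface $E$. For even $k$, the $k$-fold covers of $E$ and $V$ are $E_k=(\R/k\Z)\times S^{q-1}$ and $V_k=E_k\times[-1,1]$. A pseudoisotopy of $V_k$ is \emph{layered} if it preserves the coordinate $y$. A pseudoisotopy of $V$ is layered if its lift to $V_2$ is.

\subsection{Knotted geodesics}\label{inv}
Let $M=\Hy^n/\Gamma$ be closed and oriented, with hyperbolic metric $g_0$. Let $\gamma\in\Gamma$ be primitive, with translation length $\ell(\gamma)$ and fixed points $\gamma^\pm$. Put
\[
Y=\Hy^n/\langle\gamma\rangle,\qquad \partial Y=(\partial\Hy^n\setminus\{\gamma^\pm\})/\langle\gamma\rangle\cong S^1\times S^q .
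\]
A metric $g$ on $Y$ is \emph{$\Lambda$-admissible} if it is nonpositively curved and $\Lambda$-bi-Lipschitz to $g_0$. We give these metrics the topology of smooth convergence on compact sets. Their geodesics lift to uniform quasi-geodesics of $\Hy^n$. So a lifted ray has an endpoint in $\partial\Hy^n$, which depends continuously on the initial vector and on $g$ (see \cite[III.H]{BH}).

Let $c$ be a closed $g$-geodesic representing $\gamma$, with unit normal bundle $S\nu(c)$. Following normal rays to infinity gives a map $e_{g,c}:S\nu(c)\to\partial Y$.

\begin{lemma}\label{invariance}
The map $e_{g,c}$ is a uniform limit of homeomorphisms, and is itself a homeomorphism if $g$ is negatively curved. Let $\calS(g)$ be the ambient isotopy class of the image of a fiber of $S\nu(c)$ under a homeomorphism sufficiently close to $e_{g,c}$. Then $\calS(g)$ depends only on $g$, and it is locally constant on the space of $\Lambda$-admissible metrics.
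\end{lemma}

The class $\calS(g)$ can be read off from any convex neighborhood of $c$. We call a subset of $Y$ convex if its preimage in the universal cover is convex.

\begin{lemma}\label{convex}
Let $g$ be admissible and negatively curved. Let $C\supset c$ be a compact convex subset of $Y$, and let $C^+$ be its closed $\eta$-neighborhood, $\eta>0$. The outward normal rays define a homeomorphism $n_C:\partial C^+\to\partial Y$. If $S_C\subset\partial C^+$ is the sphere cut out by the rays normal to $c$ at one point, then $n_C(S_C)$ represents $\calS(g)$.
\end{lemma}

For a nonpositively curved metric $g$ on $M$, let $\calS_\gamma(g)$ be the invariant of its lift to $Y$. We say that $\gamma$ is \emph{knotted} for $g$ if $\calS_\gamma(g)\neq\calS_\gamma(g_0)$, and we set
\[
\calL(g)=\{\ell(\gamma):\gamma\text{ is primitive and knotted for }g\}.
\]

\begin{lemma}\label{long}
For every $\Lambda$ there is an $L$ with the following property. If $g$ is negatively curved and some $\Lambda$-bi-Lipschitz homeomorphism $(M,g)\to(M,g_0)$ is homotopic to the identity, then $\calL(g)\subset[0,L]$.
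\end{lemma}

These three lemmas are proved in the Appendix.

\subsection{Klein blocks}\label{blocks}
Let $(N,h)$ be a hyperbolic one-holed Klein bottle with geodesic boundary. Using normal coordinates along a plane, write $\Hy^n=\Hy^2\times\R^q$. Extend the action of $\pi_1N$ on $\Hy^2$ to $\Hy^n$ by letting orientation reversing elements act on $\R^q$ by $J$, and the others trivially. The quotient $X_N$ is an oriented hyperbolic manifold containing $N$. The closed $R$-neighborhood $X_N(R)$ of $N$ is a \emph{Klein block of width $R$}.

A Klein block consists of a disc bundle over $N$ and half of a tube around $\partial N$, which meet along a totally geodesic face. If $r$ is the distance to $N$, the metrics of these two pieces are
\begin{equation}\label{model}
dr^2+f_1^2\,h+f_2^2\,g_{S^{q-1}}\qquad\text{and}\qquad dr^2+f_1^2\,ds^2+f_2^2\,g_{S^q_+},
\end{equation}
with $f_1=\cosh r$ and $f_2=\sinh r$. Here $s$ is arclength on $\partial N$, and $S^q_+$ is a hemisphere.

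The group $H_1(N)=\Z^2$ has a basis consisting of a two-sided simple curve $\mu_1$ and a one-sided simple curve $\mu_2$ that cross once. Dehn twists along $\mu_1$ give one-sided simple curves in all the classes $\mu_2+j\mu_1$. Hence $N$ has infinitely many one-sided simple closed geodesics.

\section{Outline of the proof of Theorem \ref{main}}\label{outline}
We shall knot each long one-sided simple closed geodesic of a single Klein block. Such a geodesic has room around it in the $q$ directions normal to $N$, but its collar inside $N$ is very thin. The point is that a pseudoisotopy which preserves the collar coordinate $y$ can be inserted however thin the collar is. The first lemma supplies one that has a nontrivial effect.

\begin{lemma}\label{top}
There is a layered pseudoisotopy $\Phi$ of $V$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\psi$ be its top, extended by the identity to $\Sigma$. Then $\psi(S)$ is not topologically ambient isotopic to $S$.
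\item[(b)] For some even $k$, the lift of $\Phi$ to $V_k$ is isotopic to the identity through layered pseudoisotopies.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{block}
For every $R$ there is a $\Delta$ such that each closed oriented hyperbolic $n$-manifold with systole at least $2\Delta$, and with two closed geodesics having disjoint embedded tubes of radius $\Delta$, has a negatively curved metric containing a Klein block of width $R$.
\end{lemma}

\begin{lemma}\label{knot}
There is an $R$, depending only on $n$, with the following property. Suppose that a closed oriented hyperbolic $n$-manifold $M$ has a negatively curved metric containing a Klein block $X_N(R)$. Let $\gamma\in\Gamma$ be represented by a one-sided simple closed geodesic of $N$ of length at least $2$. Then $M$ has negatively curved metrics $g_1,g_2$ with $\calS_\gamma(g_1)\neq\calS_\gamma(g_2)$.
\end{lemma}

Here $\gamma$ is primitive, because it is represented by a simple closed geodesic of a negatively curved metric. For the same reason, distinct simple closed geodesics of $N$ give distinct conjugacy classes.

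\begin{proof}[\textbf{Proof of Theorem \ref{main} assuming Lemmas \ref{block} and \ref{knot}}]
Take $R$ from Lemma \ref{knot} and then $\Delta$ from Lemma \ref{block}. By residual finiteness, the given manifold has an oriented finite cover whose systole $\lambda$ exceeds $4\Delta$. Let $\alpha$ be a shortest closed geodesic in it. An arc from $\alpha$ to $\alpha$ that is not homotopic into $\alpha$ closes up to an essential loop after adding length at most $\lambda/2$. So it has length at least $\lambda/2$, and the $\Delta$-tube of $\alpha$ is embedded. Pass to a further regular cover $M$ with nonabelian finite deck group. The preimage of $\alpha$ is disconnected, so Lemma \ref{block} applies to $M$.

We claim that $\calL$ is constant on the components of $\calM^{\leq0}(M)$. An element of $\Diff_0(M)$ has a lift that commutes with $\Gamma$ and is the identity on $\partial\Hy^n$, so it preserves every $\calS_\gamma$. An isometry of $g_0$ permutes the primitive classes, preserving lengths and knottedness. By Mostow rigidity these two kinds of maps generate $\Diff(M)$, so $\calL$ is $\Diff(M)$-invariant. Only finitely many conjugacy classes have a given length $\ell$. By Lemma \ref{invariance}, the condition $\ell\in\calL(g)$ is therefore open and closed in $g$. This proves the claim.

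By Lemma \ref{long}, $\calL(g)$ is bounded for each negatively curved $g$. By Lemma \ref{knot}, infinitely many conjugacy classes are knotted for some negatively curved metric, since $g_1$ and $g_2$ cannot both agree with $g_0$ at $\gamma$. Thus the union of the sets $\calL(g)$ is unbounded, and $\calL$ takes infinitely many values on negatively curved metrics.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{pinch}}]
By \cite{Bel}, the closed $n$-manifolds with $-a\leq K\leq-1$ and fundamental group $\Gamma$ are precompact in the Lipschitz topology. So there is a $\Lambda$ such that every metric $g$ on $M$ with this pinching admits a $\Lambda$-bi-Lipschitz homeomorphism to $(M,g_0)$. After composing with an isometry, it is homotopic to the identity. Lemma \ref{long} now gives $\calL(g)\subset[0,L]$ for all such $g$. Any negatively curved metric with a knotted class of length greater than $L$ is as required.
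\end{proof}

\section{Proof of Lemma \ref{top}}\label{sectop}
Choose a $J$-invariant round disc $D^{q-1}\subset S^{q-1}$ centered at a fixed point of $J$. It determines submanifolds $E^\circ\subset E$ and $E_k^\circ=(\R/k\Z)\times D^{q-1}\subset E_k$.

\begin{lemma}\label{loops}
Every element of $\pi_1P(E_2^\circ)$ becomes trivial when lifted to $E_k^\circ$ for a suitable even $k$.
\end{lemma}

\begin{proof}
Put $A=[0,1]\times D^{q-1}$ and $X_l=[-l,l]\times D^{q-1}$, $l>1$. For $X=X_l$ or $E_k^\circ$, let $CE(A,X)$ be the component of the inclusion in the space of concordance embeddings $A\times I\to X\times I$. The isotopy extension theorem gives an exact sequence
\[
\pi_1P(\overline{X\setminus A})\to\pi_1P(X)\to\pi_1CE(A,X)\to\pi_0P(\overline{X\setminus A}).
\]
For $X=X_l$, the complement of $A$ consists of two discs, and the inclusion of either one into $X_l$ is isotopic to a diffeomorphism. So the first map is onto. The last group vanishes by (P1). Hence $\pi_1CE(A,X_l)=0$.

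Lift the given loop to $\R\times D^{q-1}$ and restrict it to $A\times I$. By compactness, the result lies in $CE(A,X_l)$ for some $l$. For even $k>2l$ we have $X_l\subset E_k^\circ$, so the lift of the loop to $E_k^\circ$ has trivial image in $\pi_1CE(A,E_k^\circ)$. It therefore comes from an element $x$ of $\pi_1P(\overline{E_k^\circ\setminus A})=\pi_1P(D^q)$.

The further lift to $E_{dk}^\circ$ is a product of $d$ translates of $x$. These are homotopic to one another by rotating the circle, so their product is the image of $dx$. By (P4), it vanishes for a suitable $d$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{top}}]
Let $B=S^1\times D^{q-1}$, and choose an embedding $j:B\to\mathrm{int}\,E^\circ$ of degree $2$ on $\pi_1$. For $m\geq1$, let $G\in P(B)$ represent $z^m$. Let $\widetilde F\in P(E_2^\circ)$ be the lift of $j_*G$. The preimage of $j(B)$ consists of two disjoint copies of $B$, each of degree one. By (P2), the class of $\widetilde F$ is $z^m+z^m=0$.

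So we can choose a smooth path $F_y\in P(E_2^\circ)$, $y\in[0,1]$, with $F_y=\widetilde F$ for $y\leq\frac12$ and $F_y=\mathrm{id}$ near $y=1$. Let $\iota$ be the deck involution of $E_2$, and put $F_{-y}=\iota F_y\iota$. This is consistent near $y=0$ because $\widetilde F$ commutes with $\iota$. The loop $(F_y)_{|y|\leq1}$ is a layered pseudoisotopy of $V_2$ that descends to a layered pseudoisotopy $\Phi_m$ of $V$. Lemma \ref{loops} shows that $\Phi_m$ satisfies (b). Let $\psi_m$ be its top. It remains to find $m$ for which (a) holds.

We first identify $\psi_m$. The interval bundle $V\to E$ is trivial over $j(B)$, so $j$ extends to an embedding $\hat\jmath:B\times[-1,1]\to V$. The top of $\hat\jmath_*\sigma G$ agrees with $\psi_m$ for $|y|\leq\frac12$. The rest of $V$ is a single collar $E_2\times[\frac12,1]$. On this collar the top of $\hat\jmath_*\sigma G$ is $\widetilde F$, while $\psi_m$ is the trace of the tops of the $F_y$. These two maps are isotopic relative to the ends of the collar. Indeed, for $s\in[\frac12,1]$, stack the trace over $[\frac12,s]$ and a copy of $F_s$, and rescale. As $s$ runs from $\frac12$ to $1$, this passes from one map to the other. By (P2), we conclude that
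\[
[\psi_m]=\partial(z^{2m}),
\]
where $\partial:W=\pi_0P^{\Top}(\Sigma)\to\pi_0\Top(\Sigma)$ is the homomorphism that takes the top.

Next we show that infinitely many of the $[\psi_m]$ are distinct. The kernel of $\partial$ is the image of $\pi_0\Top_\partial(\Sigma\times I)$. Modulo pseudoisotopy, this group is $\pi_1$ of the block homeomorphism group of $\Sigma$, which is finitely generated. To see the last point, note that it lies in an exact sequence between the structure group of $\Sigma\times D^2$ relative to the boundary and $\pi_1$ of the space of self-equivalences of $\Sigma$. The former is finitely generated by the surgery exact sequence, because the groups $L_*(\Z[\Z])$ are \cite{Sh}. The latter is finitely generated because $\Sigma$ is a finite simple complex. By (P3), $\ker\partial$ thus has finite image in $W/\{x+\bar x\}$. The elements $z^{2m}$, $m\geq1$, are linearly independent in this quotient, and the assertion follows.

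Finally, only finitely many elements of $\pi_0\Top(\Sigma)$ preserve the isotopy class of $S$. Such an element has a representative that preserves $S$. After composing with one of four reflections or products of reflections of $S^1\times S^q$, it preserves the orientation and the sides of $S$. By the stable homeomorphism theorem \cite{Kirby}, we may assume that it fixes $S$ pointwise. It then comes from $\pi_0\Top_\partial(S^q\times I)$. Since $\pi_0P^{\Top}(S^q)=0$, this group is a quotient of $\pi_1\Top(S^q)$, which is $\Z/2$ \cite[Essay V]{KS}. Hence some $\psi_m$ satisfies (a).
\end{proof}

\section{Proof of Lemma \ref{block}}\label{secblock}
Let $\alpha_1,\alpha_2$ be the two closed geodesics, and let $\alpha_3$ be a shortest segment joining them. All three have length at least $2\Delta$. Their union is a dumbbell-shaped graph $G$ with two right-angled T-junctions. It has the following property.
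\begin{itemize}
\item[$(*)$] Two distinct lifts of the $\alpha_i$ to $\Hy^n$ either meet at a T-junction or are at distance at least $\Delta-1$.
\end{itemize}
For lifts of $\alpha_1$ and $\alpha_2$ this holds because the tubes are embedded and disjoint. Now take a lift of $\alpha_3$, and its point at distance $s$ from the end on $\alpha_1$. By minimality, this point is at distance at least $s$ from every lift of $\alpha_1$. It is also at distance at least $2\Delta-s$ from every lift of $\alpha_1$ other than the adjacent one. The same argument applies to $\alpha_2$. Finally, if two lifts of $\alpha_3$ have points at distance $d$, their parameters differ by at most $d$. This gives an essential loop of length at most $2d$, so $d\geq\Delta$.

We build a Klein block around a graph of the same shape. Take two complete hyperbolic M\"obius bands whose cores have the lengths of $\alpha_1$ and $\alpha_2$. In each, follow a ray normal to the core for half the length of $\alpha_3$, and remove the half-plane beyond the perpendicular at that point. Glue the two pieces along the cuts, matching the ends of the rays. The cores and the rays form a graph $G_0$ with the same edge lengths as $G$.

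For large $\Delta$, a lift of a cut projects to a segment of length less than $1$ on the adjacent axis. So distinct lifts of the cut are at distance at least $2\Delta-1$. Hence the glued surface has no cusps, its systole is at least $2\Delta-1$, and its convex core $N$ is a one-holed Klein bottle. The argument above shows that $(*)$ holds for $G_0\subset X_N$. Reduced paths in $G_0$ consist of long segments meeting at right angles, so they lift to uniform quasi-geodesics. Thus $N$ lies within a universal distance $c_0$ of $G_0$. Put $R'=R+c_0$.

When $\Delta$ is large compared with $R'$, property $(*)$ shows that the $(R'+2)$-neighborhoods of $G$ and of $G_0$ each consist of two standard T-shaped pieces joined by three straight tubes. Choose orientation preserving isometries between the corresponding T-shaped pieces, matching the edges, and continue them along each tube from both ends. The two continuations differ by a rotation $A\in\mathrm{SO}(n-1)$ about the axis of the tube.

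We absorb $A$ by a small change of the metric on $M$. On a middle portion of the tube of length $\Delta$, use normal coordinates $(x,v)$ and put $\Theta(x,v)=(x,A(x)v)$. Here $A(x)$ runs from the identity to $A$, is constant near the ends, and has its first three derivatives of size $O(1/\Delta)$. Replace $g_0$ by
\[
g_0+b(|v|)\,(\Theta^*g_0-g_0),
\]
where $b$ is a cutoff equal to $1$ on $[0,R'+1]$ and to $0$ near $R'+2$. For fixed $R'$, this differs from $g_0$ by $O(1/\Delta)$ in the $C^2$ norm. It is therefore negatively curved for large $\Delta$. After doing this in all three tubes, the $R'$-neighborhood of $G$ is isometric to that of $G_0$, which contains $X_N(R)$.\qed

\section{Proof of Lemma \ref{knot}}\label{secknot}
We begin with two curvature estimates. Let
\[
\kappa_r=\cosh^2r\,dt^2+\sinh^2r\,g_{S^{q-1}},
\]
regarded as a metric on $E$ or $E_k$, and also as a degenerate tensor on $V$ or $V_k$. Fix a smooth $\beta_0:\R\to I$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $w>0$, put $\beta(r)=\beta_0(r/w)$.

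\begin{lemma}[cf.\ \cite{FJ}]\label{warp}
Let $\chi$ range over a compact subset of $\Diff(E_k)$. For all large $w$, the metrics
\[
dr^2+(1-\beta)\chi^*\kappa_r+\beta\kappa_r\quad\text{on}\quad E_k\times[w/3,2w/3]
\]
are negatively curved, and $\cosh r$ has positive definite Hessian for them.
\end{lemma}

\begin{proof}
Write the metric as $dr^2+e^{2r}m_r$. The $m_r$ stay in a compact set of metrics on $E_k$, and their first two $r$-derivatives tend smoothly to zero as $w\to\infty$. So the shape operator of the level sets tends to the identity, its derivatives tend to zero, and the intrinsic curvature of the level sets tends to zero. By the Gauss, Codazzi and Riccati equations, the sectional curvatures tend to $-1$. The Hessian of $\cosh r$ is $\cosh r\,dr^2$ plus $\sinh r$ times the second fundamental form.
\end{proof}

The next lemma says that, in a direction with a very long and strictly convex warping factor, one can move through any family of negatively curved metrics.

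\begin{lemma}\label{slow}
Let $Q$ be a compact manifold, and let $m$ be a symmetric $2$-tensor on $Q\times[-\delta,\delta]$. Suppose that $m$ restricts to a negatively curved metric $m_y$ on each slice $Q\times\{y\}$. Let $u$ be a function whose Hessian on each slice is positive definite. Then
\[
m+(\rho^{-1}+u)^2dy^2
\]
is a negatively curved metric for all small $\rho>0$. The bound on $\rho$ is uniform over compact families of such data.
\end{lemma}

\begin{proof}
Choose local coordinates in which $\partial_y$ is $m$-orthogonal to the slices. They do not depend on $\rho$. In them the metric is $m_y+\lambda^2dy^2$, where
\[
\lambda=\sqrt{(\rho^{-1}+u)^2+m(\partial_y,\partial_y)}=\rho^{-1}+u+O(\rho)\quad\text{in }C^2 .
\]
The slices have unit normal $\nu=\lambda^{-1}\partial_y$ and second fundamental form $A=\partial_ym_y/2\lambda$, which is $O(\rho)$ in $C^1$. By the Gauss equation, the tangential curvature components are those of $m_y$ up to $O(\rho^2)$. By the Codazzi equation, the components with exactly one normal entry are $O(\rho)$. For a unit vector $v$ tangent to a slice,
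\[
K(v,\nu)=-\lambda^{-1}\Hess\lambda(v,v)-\lambda^{-1}(\partial_yA)(v,v)+A^2(v,v)=-\rho\,\Hess u(v,v)+O(\rho^2),
\]
where the Hessians are taken in the slice.

Every plane has an orthonormal basis $v,\ av'+b\nu$, with $v,v'$ orthonormal and tangent to the slice. For small $\rho$, its curvature is at most
\[
-c_1a^2+c_2\rho|ab|-c_1\rho b^2,
\]
with positive constants $c_1,c_2$ independent of $\rho$. This is negative once $c_2^2\rho<4c_1^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{knot}}]
Fix $\Phi$, $\psi$ and $k$ as in Lemma \ref{top}. Fix also a smooth isotopy $\Phi^s$, $s\in I$, of layered pseudoisotopies of $V_k$, from the lift of $\Phi$ to the identity. The tops of the $\Phi^s$ restrict on the layers to a compact family of diffeomorphisms of $E_k$. Choose $w\geq12$ so that Lemma \ref{warp} holds for this family, and put $R=2w+3$. These choices depend only on $n$. The small parameters $\epsilon,\delta,\rho$ below are chosen in that order, and they depend on $\gamma$.

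\medskip\noindent\emph{Step 1: flattening the collar.}
Near the given geodesic, of length $l\geq2$, we have $h=dy^2+l^2\cosh^2y\,dt^2$. Over this collar the block has coordinates $(t,v,y)$ modulo $T$, with $r=|v|$, because the geodesic is one-sided.

For small $\epsilon$, choose a smooth even convex function $\phi$ that equals $\cosh y$ for $|y|\geq\epsilon$ and is constant for $|y|\leq4\delta$, for some $\delta>0$. Then $\phi-\cosh$ is $O(\epsilon)$ in $C^1$. Replacing $\cosh y$ by $\phi$ gives a nonpositively curved metric $h'$ on $N$. On the band $|y|\leq4\delta$ it is $dy^2+L^2dt^2$, with $L\geq1$.

In (\ref{model}), use $h'$ instead of $h$ for $r\leq2w+1$. For $2w+1\leq r\leq2w+2$, replace $\cosh y$ by $\phi_r=(1-b(r))\phi+b(r)\cosh y$, where $b$ is a fixed cutoff rising from $0$ to $1$. The $2$-jet of $\phi_r$ is within $O(\epsilon)$ of that of $\cosh y$, except for $\partial_y^2\phi_r$, which is nonnegative. This derivative enters only the diagonal entry of the curvature operator belonging to the $(y,t)$-plane. That entry is
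\[
-\tanh^2r-\frac{\partial_y^2\phi_r}{\phi_r\cosh^2r}+O(\epsilon).
\]
So the transition region is negatively curved for small $\epsilon$.

\medskip\noindent\emph{Step 2: shrinking all directions but one.}
For small $\rho$, choose smooth functions $f_1,f_2,f_3$ with $f_i''>0$ for $r>0$, such that
\begin{align*}
&f_1=\rho L^{-1}\cosh(r/\rho),&&f_2=\rho\sinh(r/\rho),&&f_3=1+\rho\cosh(r/\rho)&&\text{for }r\leq\rho w,\\
&f_1=\cosh r,&&f_2=\sinh r,&&f_3=\cosh r&&\text{for }r\geq2w .
\end{align*}
They exist because in each case the slope of the chord over $[\rho w,2w]$ lies strictly between the slopes at the two ends. Indeed, at $\rho w$ the values lie in $[0,2]$ and the slopes are at most $\cosh w$, while
\[
\cosh w<\frac{\sinh2w-2}{2w}<\frac{\cosh2w}{2w-1}<\sinh2w .
\]
For $r>0$ we have $f_i'>0$ and $f_2'>1$. Use $f_1,f_2$ in both formulas (\ref{model}), with $h'$ in place of $h$. Over the flat band, replace the term $f_1^2dy^2$ by $\hat f^2dy^2$, where
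\[
\hat f=(1-b_1(y))f_1+b_1(y)f_3 .
\]
Here $b_1$ is an even cutoff, equal to $1$ for $|y|\leq3\delta$ and supported in $|y|<4\delta$.

The curvature operator is diagonal. Its eigenvalues are among
\[
-\frac{f_1''}{f_1},\qquad-\frac{f_2''}{f_2},\qquad-\frac{f_1'f_2'}{f_1f_2},\qquad\frac{1-f_2'^2}{f_2^2},\qquad\frac{K_{h'}-f_1'^2}{f_1^2},
\]
except that over the flat band the planes containing $\partial_y$ have curvatures
\[
-\frac{\partial_r^2\hat f}{\hat f},\qquad-\frac{\partial_r\hat f}{\hat f}\cdot\frac{f_i'}{f_i}\quad(i=1,2).
\]
No $y$-derivative of $\hat f$ occurs, since the slices $y=\mathrm{const}$ are totally geodesic there. All these numbers are negative for $r>0$. Their limits at $r=0$ are negative too, except possibly for the tangent planes of $N$ over $|y|\leq\epsilon$, whose curvature is only nonpositive. Two small corrections remain.

First, the two pieces of the block induce the same metric on their common face, which is totally geodesic from both sides. Glue them along their normal geodesic collars. This changes nothing for $r\geq2w$, and by uniqueness of collars it does not change the smooth manifold. Near the face the metric is now $dx^2+h_x$, with $\partial_xh_x=0$ at $x=0$. It is $C^1$, and its only discontinuous second derivative is $\partial_x^2h_x$. Convolve $h_x$ in $x$ with a narrow kernel. The $1$-jet and the other second derivatives change little, and near $x=0$ the derivative $\partial_x^2h_x$ stays close to the segment joining its one-sided values. Curvature is affine in the second derivatives, so it stays negative. The convolution can be cut off where the metric is already smooth, because there it is a $C^2$-small change.

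Second, let $\omega(y)$ be an even function on the collar whose Laplacian, for the metric induced on $\{r=0\}$, equals $1$. Then $y\,\omega'(y)\geq0$. Multiply $\omega$ by an even cutoff in $y$ and a cutoff in $r$, both equal to $1$ near $\{r=0,\ |y|\leq\epsilon\}$, the second supported in $r<\rho$. Call the product $\omega$ again. Multiplying the metric by $e^{2s\omega}$ changes the curvature of a plane $\pi$ to
\[
e^{-2s\omega}\big(K(\pi)-s\,\mathrm{tr}_\pi\Hess\omega+O(s^2)\big).
\]
The trace equals $1$ on the compact set of planes of zero curvature. So a small $s>0$ gives a negatively curved metric on $M$.

Let $g_1$ be this metric multiplied by $\rho^{-2}$. From now on we write $r$ for $r/\rho$. On the region $\{r\leq w,\ |y|\leq3\delta\}$ we then have
\begin{equation}\label{g1}
g_1=dr^2+\kappa_r+(\rho^{-1}+\cosh r)^2dy^2,
\end{equation}
up to a conformal factor that depends only on $r$ and $|y|$ and is trivial for $r\geq1$.

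\medskip\noindent\emph{Step 3: inserting the pseudoisotopy.}
Let $Z=\{r\leq w,\ |y|\leq\delta\}$. It is a solid torus whose core $c$ represents $\gamma$. Identify each level $r>0$ of $Z$ with $V$ by rescaling $y$. Define a diffeomorphism $\hat\Phi$ of $Z$ to be the identity for $r\leq1$, to be $\Phi$ for $1\leq r\leq2$, and to be $\psi\times\mathrm{id}$ for $r\geq2$. Put
\[
g_2=(1-\beta(r))\,\hat\Phi^*g_1+\beta(r)\,g_1\quad\text{on }Z,\qquad g_2=g_1\quad\text{elsewhere}.
\]
This is a smooth metric on $M$. It is locally isometric to $g_1$ outside the shell $w/3\leq r\leq2w/3$ of $Z$. Since $\Phi$ is layered, $\psi$ preserves $dy^2$. So for $r\geq2$ we have, on $Z$,
\begin{equation}\label{g2}
g_2=\big[dr^2+(1-\beta)\psi^*\kappa_r+\beta\kappa_r\big]+(\rho^{-1}+\cosh r)^2dy^2 .
\end{equation}
The tensor in brackets does not depend on $\rho$. On the $k$-fold cover $Z_k$ of $Z$, its restrictions to the slices of the shell are metrics from Lemma \ref{warp}. Lemma \ref{slow}, with $u=\cosh r$, shows that $g_2$ is negatively curved for small $\rho$.

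The same construction applied to $\Phi^s$ gives metrics $g^s$ on $Z_k$. We fix $\rho$ so small that all of these are negatively curved. They form a path from the lift of $g_2$ to the lift of $g_1$, which is constant near $\partial Z_k$.

\medskip\noindent\emph{Step 4: computing the invariant.}
The maximal cyclic subgroup $\langle\gamma\rangle$ is malnormal in $\Gamma$. Hence the preimage of $Z$ in $Y$ has one compact component, which we identify with $Z$, and all its other components are universal covers of $Z$. On each of the others, deform the lift of $g_2$ by the lift of the path $g^s$. The resulting metrics on $Y$ are $\Lambda$-admissible for a single $\Lambda$. By Lemma \ref{invariance},
\[
\calS_\gamma(g_2)=\calS(g_3),
\]
where $g_3$ equals $g_2$ on $Z$ and equals $g_1$ on $Y\setminus Z$.

Let $C=\{r\leq3,\ |y|\leq2\delta\}\subset Y$. For $g_1$, the face $r=3$ is convex by (\ref{g1}). The face $|y|=2\delta$ is totally geodesic before the conformal correction, and convex after it because $y\,\partial_y\omega\geq0$ there. So the preimage of $C$ in the universal cover is connected and locally convex, hence convex.

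Choose $\eta$ so small that $C^+\subset\{r<4,\ |y|<3\delta\}$. In this region $g_1$ is invariant under translations and reflections in $t$, under $\mathrm{O}(q)$, and under $y\mapsto-y$. Hence $c$ is a geodesic, and the slices $t=\mathrm{const}$ are totally geodesic and normal to it. Moreover $\partial C^+$ is identified with $\Sigma$, preserving $t$, in such a way that $\partial C^+\cap Z$ is $V$. Thus $S_C=S$ for $g_1$.

Extend $\hat\Phi$ over $\{r<4,\ |y|<3\delta\}$ by the identity. As $w/3\geq4$, it is an isometry from $g_3$ to $g_1$ on this region. It preserves $C$ and $C^+$, and restricts to $\psi$ on $\partial C^+$. So $C$ is also convex for $g_3$, with the same neighborhood $C^+$, and $S_C=\psi^{-1}(S)$ for $g_3$.

It remains to compare the two maps $n_C$. By (\ref{g1}) and (\ref{g2}), the normal rays leaving $V\subset\partial C^+$ begin, for both metrics, with the $r$-lines up to $r=w$. These segments fill $Z\setminus\mathrm{int}\,C^+$. The normal rays of a convex set are embedded and pairwise disjoint outside it. So the $g_1$-normal rays from $\partial C^+$ meet $Z$ only in these segments, and they are therefore also the $g_3$-normal rays. Thus $n_C$ is the same for both metrics. Lemma \ref{convex} gives
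\[
\calS_\gamma(g_1)=[\,n_C(S)\,],\qquad\calS_\gamma(g_2)=[\,n_C(\psi^{-1}(S))\,].
\]
These classes are different by Lemma \ref{top}(a).
\end{proof}

\section*{Appendix}
We give the proofs postponed from Section \ref{inv}, adapting ideas from \cite{FOGAFA}.

\begin{proof}[\textbf{Proof of Lemma \ref{invariance}}]
The closed $g$-geodesics representing $\gamma$ form a nonempty connected family, because the set of minimal displacement of $\gamma$ is convex. By stability of quasi-geodesics, they lie in a compact subset of $Y$ that depends only on $\Lambda$ and $\gamma$.

Let $\xi\neq\gamma^\pm$ be a point at infinity. The ray to $\xi$ from a point of the axis is normal to the axis exactly when the point is critical for the restriction of the Busemann function of $\xi$. This restriction is convex and tends to $+\infty$ at both ends. So $e_{g,c}$ is onto, and its point preimages are points or arcs. An arc would sweep out a flat half-strip, so $e_{g,c}$ is a homeomorphism when $g$ is negatively curved. In general it is a cell-like map between closed manifolds of dimension $n-1\geq5$, hence a uniform limit of homeomorphisms \cite{Sie}.

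Homeomorphisms of $\partial Y$ close to the identity are isotopic to it \cite{EK}. So there is an $\epsilon>0$, depending only on $\partial Y$, such that any two homeomorphisms within $\epsilon$ of $e_{g,c}$ are isotopic. This defines a class $\calS(g,c)$.

Suppose that $(g_i,c_i)\to(g,c)$, with all the metrics $\Lambda$-admissible. Identify the normal bundles by bundle isomorphisms converging to the identity. Then $e_{g_i,c_i}\to e_{g,c}$ uniformly, so $\calS(g_i,c_i)=\calS(g,c)$ for large $i$. By connectedness, $\calS(g,c)$ does not depend on $c$. If $g_i\to g$, then any choice of the $c_i$ has a convergent subsequence, and local constancy follows.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{convex}}]
The convex sets $C_s=\{x\in C:d(x,c)\leq s\}$ vary continuously from $C_0=c$ to $C$. For $x\in\partial C^+$, let $n_s(x)\in\partial Y$ be the endpoint of the ray through $x$ that starts at the nearest point of $C_s$. This is continuous in $(s,x)$.

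Each ray normal to $C_s$ crosses $\partial C^+$ exactly once, since the distance to $C$ is convex along it. Distinct normal rays have distinct endpoints, since there are no flat half-strips. So every $n_s$ is injective. By Lemma \ref{invariance}, $n_0$ is a homeomorphism taking $S_C$ to a representative of $\calS(g)$. By invariance of domain, the $n_s$ form an isotopy of homeomorphisms, and it ends at $n_C$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{long}}]
Lift the bi-Lipschitz homeomorphism to a map $f$ that commutes with $\Gamma$. Then $f$ is the identity at infinity. Let $p$ be a point on the $g$-axis of $\gamma$, and let $\xi$ be the endpoint of a normal ray at $p$. The three rays from $p$ to $\gamma^-,\gamma^+,\xi$ meet at angles of at least $\pi/2$, so the union of any two of them is a uniform quasi-geodesic. Hence $f(p)$ lies close to all three sides of the hyperbolic ideal triangle with these vertices. It is therefore within a distance $L'$, depending only on $\Lambda$, of the foot of the $g_0$-perpendicular from $\xi$ to the $g_0$-axis.

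Thus the sphere of all such $\xi$ projects into a segment of the $g_0$-axis of length $2L'$. If $\ell(\gamma)>2L'$, its image in $\partial Y$ is disjoint from a fiber sphere of $g_0$. Both spheres are bicollared and non-separating, and the complement of the second is $\R\times S^q$. By the annulus theorem \cite{Kirby} they cobound a product, so they are ambient isotopic. We may take $L=2L'$.
\end{proof}

\end{document}
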